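\documentclass[12pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{A characterization of partition sequences for the\\
quadratic and $p$-th variation of random signed\\
Takagi--Landsberg bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

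\begin{document}
\maketitle

\begin{abstract}
We determine all deterministic partition sequences along which the random
signed Takagi--Landsberg bridge of index $1/2$ has quadratic variation.
They are described by a geometric covering condition, which we call
tameness. Along a tame sequence the quadratic variation is $t$ almost
surely. Along every other sequence with vanishing mesh the quadratic sums
diverge almost surely. The same condition, which does not involve the
index, is necessary and sufficient at every $H\in(0,1)$ for the critical
$1/H$-power sums to be almost surely asymptotic to their means. In
particular, this holds along all refining sequences, without a mesh rate,
and $o(1/\log n)$ is the sharp mesh condition for every $H$. Tameness is
also necessary, but not sufficient, for the almost-sure convergence of
Brownian quadratic sums. The proof of necessity combines the
Bednorz--Lata{\l}a theorem with a rigidity property of power sums.
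\end{abstract}

\section{Introduction}

Two classical conditions on a deterministic sequence $(\pi_n)$ of
partitions of $[0,1]$ with vanishing mesh ensure that the quadratic sums
of Brownian motion converge almost surely. L\'evy~\cite{Levy} assumed
that the partitions are nested. Dudley~\cite{Dudley} assumed that
$\mesh(\pi_n)=o(1/\log n)$, a rate which Fern\'andez de la
Vega~\cite{Vega} showed to be optimal. Neither condition is necessary.
Further criteria were given by Wr\'obel~\cite{Wrobel} and by Levental and
Erickson~\cite{LE}. The question of which sequences may be used is also
basic to F\"ollmer's pathwise It\^o calculus~\cite{Follmer}, where the
partitions are part of the data; see Cont and Das~\cite{ContDas}.

Das and Schied~\cite{DS} recently studied this question for the random
signed Takagi--Landsberg bridges $X^H$, $0<H<1$. These are Faber--Schauder
series with independent symmetric signs, whose paths belong to the classes
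considered by Allaart~\cite{Allaart} and by Mishura and Schied~\cite{MS}.
The main theorem of \cite{DS} states that $X^{1/2}$ has quadratic
variation $t$ almost surely along each refining sequence. The theorems of
Dudley and Fern\'andez de la Vega are extended there to $X^{1/2}$ as well.
For $H\ne1/2$, Das and Schied show that the limit of the critical
$1/H$-power sums depends on the partitions, but that these sums are almost
surely asymptotic to their means if
\begin{equation}
  \mesh(\pi_n)=o\bigl((\log n)^{-1/\kappa_H}\bigr),
  \qquad \kappa_H=\min\{1,2-2H\}.
  \label{eq:DS}
\end{equation}
Independently, Cont~\cite{Cont} proved that the quadratic sums of
$X^{1/2}$ converge simultaneously along all shifted uniform grids, and that
the corresponding fourth-order property fails for $X^{1/4}$. The later
work of Das and Esser~\cite{DE} concerns boundedness of power sums and the
variation index.

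We replace the sufficient conditions of \cite{DS} by one condition that
is necessary and sufficient. It asks that the partitions can be assembled,
up to a small error, from uniform dyadic blocks and from a stock of pieces
that satisfies a summability condition of Dudley's type. No refinement,
balance, or mesh rate is assumed. The condition is the same for all $H$.
As special cases, we obtain the refining theorem at every index, and we
improve the exponent $1/\kappa_H$ in \eqref{eq:DS} to its optimal value
$1$. For Brownian motion we obtain a necessary condition, but not a
characterization.

Sufficiency follows from a bounded-differences estimate, which refines the
one in \cite{DS} by first removing the coarse levels of the series. Most of
our work concerns necessity. If the centered sums tend to zero, then a
Bernoulli process built from their Walsh coefficients has a small
supremum. The theorem of Bednorz and Lata{\l}a~\cite{BL} then gives
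economical approximations of these coefficients at each scale. We show
that the coefficients determine the partition locally, up to explicit
dyadic exceptions, and so obtain an economical description of the
partitions themselves. The result is in the spirit of the entropy
criterion of Vapnik and Chervonenkis~\cite{VC} for uniform laws of large
numbers. Since many scales can occur in one partition, our condition takes
the form of a covering sum, as in Bowen's definition of
entropy~\cite{Bowen}.

The results are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}.

\section{Main results}
\label{sec:results}

\subsection{The model and notions of variation}

Intervals are compact and have positive length. Two intervals
\emph{overlap} if their interiors meet. For $I=[s,u]$ we write $|I|=u-s$,
$I^\circ=(s,u)$, and $\Delta_Ix=x(u)-x(s)$. A \emph{cell} is an interval
$\alpha=[j2^{-m},(j+1)2^{-m}]$ with $j,m\in\Z$. Its left and right halves
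are $\alpha_-$ and $\alpha_+$.

Fix $H\in(0,1)$ and put $p=1/H$. Let $(\theta_\alpha)$ be independent
Rademacher variables indexed by the cells. The random signed
Takagi--Landsberg bridge of index $H$ is
\[
  X^H_t:=\sum_{\alpha\subseteq[0,1]}\theta_\alpha f_\alpha(t),
  \qquad
  f_\alpha(t):=|\alpha|^{H-1}\dist(t,\R\setminus\alpha),
  \qquad 0\le t\le1.
\]
At $H=1/2$ the $f_\alpha$ are the Faber--Schauder functions, and we write
$X=X^{1/2}$. For a partition $\rho=\{0=t_0<\dots<t_N=1\}$, we use the
notation of \cite{DS},
\[
  [x]^{(p)}_{(\rho)}(t):=\sum_{i<N}|x(t_{i+1}\wedge t)-x(t_i\wedge t)|^p,
  \qquad [x]^{(p)}_{(\rho)}:=[x]^{(p)}_{(\rho)}(1),
\]
and drop the superscript when $p=2$. Throughout, $\pi=(\pi_n)$ is a
deterministic sequence of partitions of $[0,1]$ with vanishing mesh.

\subsection{Tame partition sequences}

A \emph{packet} is a finite set $G$ of nonoverlapping subintervals of
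$[0,1]$. We regard partitions as packets and set, for $G\neq\varnothing$,
\[
  \ell(G):=\sum_{I\in G}|I|,\qquad
  \mesh(G):=\max_{I\in G}|I|,\qquad
  N(G):=\frac{\ell(G)}{\mesh(G)}.
\]
Thus $N(G)$ is an effective number of intervals. A \emph{dyadic block of
depth $d$} is the packet obtained by cutting a cell in $[0,1]$ into $2^d$
equal parts.

The \emph{distance} between two finite lists of intervals is the minimum
of $\sum_i|I_i\mathbin\triangle J_i|$ over all pairings of their entries,
where an entry may also be paired with the empty set. Thus one pays for
moving endpoints and for deleting or inserting intervals.

\begin{definition}[Tame sequences]
\label{def:tame}
The sequence $\pi$ is \emph{tame} if for every $\eps>0$ there is a
countable set $\mathcal G$ of nonempty packets with
\begin{equation}
  \sum_{G\in\mathcal G}e^{-\eps N(G)}<\infty
  \label{eq:kraft}
\end{equation}
such that, for all large $n$, the partition $\pi_n$ lies within distance
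$\eps$ of a list obtained by concatenating finitely many members of
$\mathcal G$ and dyadic blocks of depth at least $1/\eps$.
\end{definition}

\begin{theorem}[Characterization]
\label{thm:main}
Let $H\in(0,1)$ and $p=1/H$.
\begin{enumerate}[{\rm (a)}]
\item If $\pi$ is tame, then
\begin{equation}
  \sup_{t\in[0,1]}\left|[X^H]^{(p)}_{(\pi_n)}(t)
     -\E[X^H]^{(p)}_{(\pi_n)}(t)\right|\longrightarrow0
  \qquad\text{almost surely}.
  \label{eq:main}
\end{equation}
\item If $\pi$ is not tame, then there is a constant $c>0$ such that
\[
  \limsup_{n\to\infty}\left|[X^H]^{(p)}_{(\pi_n)}
     -\E[X^H]^{(p)}_{(\pi_n)}\right|=c\qquad\text{almost surely},
\]
and, almost surely, the sums $[X^H]^{(p)}_{(\pi_n)}$ do not converge.
\end{enumerate}
\end{theorem}

Hence the critical sums converge almost surely if and only if $\pi$ is
tame and their means converge. For $H\ne1/2$, the second requirement can
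fail even along refining sequences \cite[Theorem~2.7]{DS}. For $H=1/2$ it
is automatic: $X$ has the covariance of a Brownian bridge, so that
$0\le t-\E[X]_{(\rho)}(t)\le\mesh(\rho)$. This gives the following result.

\begin{corollary}[Quadratic variation]
\label{cor:qv}
The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\pi$ is tame;
\item $\sup_{t\in[0,1]}|[X]_{(\pi_n)}(t)-t|\to0$ almost surely;
\item $[X]_{(\pi_n)}$ converges with positive probability.
\end{enumerate}
\end{corollary}

\subsection{Refinement, mesh, and Brownian motion}

Tameness can often be checked by counting. For $k\ge1$ and $K\ge3$, form
the packet $\pi_n^{k,K}$ by taking the intervals of $\pi_n$ with length in
$(2^{-k-1},2^{-k}]$ and shrinking each to its largest subinterval with
endpoints in $2^{-k-K}\Z$. Let $M_{k,K}$ be the number of distinct packets
$\pi_n^{k,K}$, $n\ge1$.

\begin{proposition}
\label{prop:examples}
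Each of the following conditions implies that $\pi$ is tame:
\begin{enumerate}[{\rm (a)}]
\item $\sum_k2^{-k}\log M_{k,K}<\infty$ for every $K\ge3$;
\item $\pi$ is refining, that is, every point of $\pi_n$ is a point of
$\pi_{n+1}$;
\item $\sum_ne^{-\eps/\mesh(\pi_n)}<\infty$ for every $\eps>0$.
\end{enumerate}
\end{proposition}

\begin{corollary}
\label{cor:mesh}
For every $H\in(0,1)$, assertion \eqref{eq:main} holds along every
refining sequence and along every sequence with
$\mesh(\pi_n)=o(1/\log n)$. There is a single sequence with
$\mesh(\pi_n)=O(1/\log n)$ along which, for every $H$, the critical sums
diverge almost surely and \eqref{eq:main} fails.
\end{corollary}

Corollary~\ref{cor:mesh} contains Theorems~2.4 and~2.5(a) of \cite{DS} and
strengthens the almost-sure convergence in their Theorem~2.10. The dyadic
blocks in Definition~\ref{def:tame} reflect an exact cancellation that
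Gaussian coefficients do not share. As a result, the bridge admits
strictly more partition sequences than Brownian motion.

\begin{proposition}[Comparison with Brownian motion]
\label{prop:BM}
Let $B$ be standard Brownian motion. If $[B]_{(\pi_n)}\to1$ almost surely,
then $\pi$ is tame. There is a tame sequence along which
$\limsup_n[B]_{(\pi_n)}\ge3/2$ almost surely.
\end{proposition}

\section{Proofs}
\label{sec:proofs}

The letter $C$ denotes constants that depend only on $H$, unless stated
otherwise. We put
\[
  \lambda:=2^{H-1}\in(1/2,1),\qquad R:=\frac{\lambda}{1-\lambda}>1,
\]
and let $(Y_j)$ be an auxiliary sequence of independent Rademacher
variables.

\subsection{Regularity and concentration estimates}

To have exact scaling, we include the cells of all sizes in the series.
Among the cells of a given length, at most two satisfy
$\Delta_If_\alpha\ne0$, since such a cell has an endpoint of $I$ in its
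interior. Moreover,
$|\Delta_If_\alpha|\le\min\{|I||\alpha|^{H-1},|\alpha|^H\}$. Summing
geometric series gives
\begin{equation}
  \sum_\alpha|\Delta_If_\alpha|\le C|I|^H,\qquad
  \sum_\alpha|\Delta_If_\alpha|^{1/2}\le C|I|^{H/2}.
  \label{eq:sums}
\end{equation}
For a countable family or list $F$ of intervals with finite total length
$\ell(F)$, set
\[
  \xi_I:=\sum_\alpha\theta_\alpha\Delta_If_\alpha,\qquad
  S_F:=\sum_{I\in F}|\xi_I|^p,\qquad Z_F:=S_F-\E S_F.
\]
Then $|\xi_I|\le C|I|^H$ and $S_F\le C\ell(F)$, and $S_F$ is a continuous
function of the sign array in the product topology. Since $H(p-1)=1-H$,
\begin{equation}
  \text{flipping $\theta_\alpha$ changes $|\xi_I|^p$ by at most }
  C|I|^{1-H}|\Delta_If_\alpha|.
  \label{eq:flip}
\end{equation}
The total variation of $f_\alpha$ is $|\alpha|^H$. Hence, if the intervals
of $F$ do not overlap,
\begin{equation}
  \sum_{I\in F}|I|^{1-H}|\Delta_If_\alpha|\le\mesh(F)^{1-H}|\alpha|^H.
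  \label{eq:tv}
\end{equation}
Also $|\xi_I-\xi_J|\le C|I\mathbin\triangle J|^H$. By H\"older's
inequality, two lists $F,F'$ of total length at most $2$ and at distance
at most $\eps$ satisfy
\begin{equation}
  |Z_F-Z_{F'}|\le C\eps^H.
  \label{eq:perturb}
\end{equation}

For a cell $\alpha$, let $W_\alpha:=|\alpha|^{-H}\xi_\alpha$. Then
$W_\alpha=\sum_{j\ge1}\pm\lambda^j$, where the $j$th sign is determined by
the sign of the $j$th ancestor of $\alpha$. As $\lambda>1/2$, a suitable
choice of the ancestors' signs gives $W_\alpha$ any prescribed value in
$[-R,R]$. We have
\begin{gather}
  \xi_I=|I||\alpha|^{H-1}W_\alpha
     +\sum_{\gamma\subseteq\alpha}\theta_\gamma\Delta_If_\gamma
  \qquad(I\subseteq\alpha),\label{eq:inside}\\
  W_{\alpha_-}=\lambda(W_\alpha+\theta_\alpha),\qquad
  W_{\alpha_+}=\lambda(W_\alpha-\theta_\alpha).\label{eq:rec}
\end{gather}

Write $F^t$ for the list of the nondegenerate sets $I\cap[0,t]$, $I\in F$.
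By \eqref{eq:inside}, $\xi_I=\Delta_IX^H+W_{[0,1]}|I|$ for
$I\subseteq[0,1]$. Therefore every partition $\rho$ satisfies
\[
  \sup_t\bigl|S_{\rho^t}-[X^H]^{(p)}_{(\rho)}(t)\bigr|
  \le C\mesh(\rho)^{1-H},
\]
and it suffices to prove Theorem~\ref{thm:main} for the sums $S$.

Define
\[
  g_d(w):=\E\Bigl|\lambda^dw+\sum_{j=1}^d\lambda^jY_j\Bigr|^p,
  \qquad d\ge0.
\]
If $G$ is the block of depth $d$ in a cell $\alpha$, then iterating
\eqref{eq:rec} produces every sign pattern exactly once. Thus
$S_G=|\alpha|g_d(W_\alpha)$ for every sign array. This is the computation
behind the dyadic limit in \cite{MS} and \cite[Lemma~3.5]{DS}. It implies
$|Z_G|\le C\lambda^d\ell(G)$. We may divide $G$ into blocks of depth
$\lceil d/2\rceil$, at most one of which is cut by $t$, and so
\begin{equation}
  |Z_{G^t}|\le C\lambda^{d/2}\ell(G),\qquad 0\le t\le1.
  \label{eq:block}
\end{equation}

\begin{lemma}[Concentration]
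\label{lem:conc}
For every $\eta>0$ there is $c=c(H,\eta)>0$ such that, for every nonempty
packet $G$ and every $t\in[0,1]$,
\[
  \Pp\bigl(|Z_{G^t}|>\eta\,\ell(G)\bigr)\le2e^{-cN(G)}.
\]
\end{lemma}

\begin{proof}
Let $h=\mesh(G)$ and $\ell=\ell(G)$. Define $S'$ like $S_{G^t}$, but omit
all cells longer than $2^Kh$. This changes each $\xi_I$ by at most
$C|I|(2^Kh)^{H-1}\le C\lambda^K|I|^H$. We can therefore fix $K=K(H,\eta)$
such that $|S_{G^t}-S'|\le\eta\ell/4$ for every sign array.

Let $c_\alpha$ be the largest change of $S'$ when $\theta_\alpha$ is
flipped. The bound \eqref{eq:flip} also holds for the truncated series.
Hence $\sum_\alpha c_\alpha\le C\ell$ by \eqref{eq:sums}, and
$\max_\alpha c_\alpha\le C2^{KH}h$ by \eqref{eq:tv}. The
bounded-differences inequality~\cite{McD}, which extends to countably many
variables by martingale convergence, gives
\[
  \Pp\bigl(|S'-\E S'|>\eta\ell/2\bigr)
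  \le2\exp\Bigl(-\frac{\eta^2\ell^2}{2\sum_\alpha c_\alpha^2}\Bigr)
  \le2\exp\Bigl(-\frac{\eta^2}{C2^{KH}}\,\frac\ell h\Bigr).\qedhere
\]
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $t\in[0,1]$ and $\eta\in(0,1)$. Take $c$ from Lemma~\ref{lem:conc},
let $\eps=\min\{\eta,c\}$, and choose $\mathcal G$ as in
Definition~\ref{def:tame}. By \eqref{eq:kraft} and the Borel--Cantelli
lemma, almost surely $|Z_{G^t}|\le\eta\ell(G)$ for all but finitely many
$G\in\mathcal G$.

Let $F_n$ be the list approximating $\pi_n$. Then $\ell(F_n)\le2$. For
large $n$, every interval $J$ of an exceptional packet is at least twice
as long as $\mesh(\pi_n)$. Each occurrence of $J$ in $F_n$ then
contributes at least $|J|/2$ to the distance. The exceptional packets
therefore have total length at most $2\eps$ in $F_n$. Intersecting with
$[0,t]$ does not increase distances, so \eqref{eq:perturb} and
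\eqref{eq:block} yield
\[
  \limsup_{n\to\infty}|Z_{\pi_n^t}|
  \le C\bigl(\eps^H+\eta+\lambda^{1/(2\eps)}\bigr)
  \qquad\text{almost surely}.
\]
Letting $\eta\downarrow0$ along a sequence, we find that
$Z_{\pi_n^t}\to0$ almost surely for all rational $t$. The convergence is
uniform because
$|Z_{\pi_n^t}-Z_{\pi_n^s}|\le C(|t-s|+\mesh(\pi_n))$.
\end{proof}

\subsection{Rigidity of power sums}

We next ask to what extent the function $\theta\mapsto S_F$ determines
$F$. We need the following fact about the functions $g_d$. For noninteger
$p$, the argument is a version of the uniqueness property of Riesz
potentials~\cite{Riesz}.

\begin{lemma}
\label{lem:periodic}
Let $\sum_{d\ge0}|b_d|<\infty$ and $\Phi=\sum_db_dg_d$. Suppose that
$\Phi(x+\lambda)=\Phi(x-\lambda)$ for all $x$ in
$U:=(-\lambda R,\lambda R)$. If $p$ is an even integer, then
$\sum_db_d2^{-d(p-1)}=0$. Otherwise, $b_d=0$ for every $d$.
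\end{lemma}

\begin{proof}
Let $V_d=\sum_{0\le j<d}\lambda^{-j}Y_j$, and define the purely atomic
signed measure
\[
  \nu:=\sum_{d\ge0}b_d\lambda^{dp}\,\Pp(V_d\in\cdot\,).
\]
Then $\int(1+|y|)^p\,|\nu|(dy)<\infty$ and
$\Phi(x)=\int|x-y|^p\,\nu(dy)$. If $p$ is even, then $\Phi$ is a periodic
polynomial. Its coefficient of $x^p$, which is $\nu(\R)$, must vanish.
Since $\lambda^p=2^{1-p}$, this is the first assertion.

Suppose that $p$ is not an even integer. With
$\chi(E):=\nu(E+\lambda)-\nu(E-\lambda)$, the hypothesis reads
\begin{equation}
  \int|x-y|^p\,\chi(dy)=0,\qquad x\in U.
  \label{eq:potential}
\end{equation}
Take an integer $r>p$ and put
$\kappa(z)=\sum_{i=0}^r(-1)^i\binom ri|z+i|^p$. This function is
continuous and tends to zero at infinity. It is not smooth at $0$, so
$\kappa(z)\ne0$ for some $z$. For $x\in U$ and small $h>0$,
\eqref{eq:potential} gives $\int\kappa(z+(x-y)/h)\,\chi(dy)=0$. Letting
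$h\downarrow0$, we obtain $\chi(\{x\})=0$. Hence $|\chi|(U)=0$.

\emph{Case 1: $p$ is not an integer.} Expand
$|x-y|^p=|y|^p(1-x/y)^p$ in \eqref{eq:potential} around $x=0$. No binomial
coefficient vanishes, so $\int|y|^py^{-n}\,\chi(dy)=0$ for all $n\ge0$.
The image of $|y|^p\chi(dy)$ under $y\mapsto1/y$ thus has compact support
and vanishing moments, and so $\chi=0$. The finite measure $\nu$ is then
periodic, hence zero. Its Fourier transform gives
\[
  \sum_db_d\lambda^{dp}\prod_{0\le j<d}\cos(\lambda^{-j}s)=0,
  \qquad s\in\R.
\]
Suppose that $d_0$ is the first index with $b_{d_0}\ne0$. Divide by
$\prod_{j<d_0}\cos(\lambda^{-j}s)$, extend the identity to all $s$ by
continuity, and evaluate at a zero of $\cos(\lambda^{-d_0}s)$. This gives
$b_{d_0}=0$, a contradiction.

\emph{Case 2: $p\ge3$ is an odd integer.} Extend the $2$-adic valuation to
$\mathbb Q(2^{1/p})$. Then $\lambda^{-1}$ has valuation
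$s=1-1/p\in(1/2,1)$, and $2\lambda$ has valuation $1/p\in(0,s)$. Let $y$
and $y'$ be possible values of $V_d$ and $V_{d'}$. Then $y-y'$ is a sum of
terms $\pm\lambda^{-j}$ or $\pm2\lambda^{-j}$ with distinct $j\ge0$, and
this sum is nonempty if $d\ne d'$. The valuations of the terms are of the
form $js$ or $1+js$. They are pairwise distinct because $1/s\notin\Z$, and
none equals $1/p$. Hence $y-y'\ne2\lambda$, and $y\ne y'$ if $d\ne d'$.

Since $\lambda^{-1}<2$, choosing the signs greedily from the largest term
down shows that $V_d$ has a possible value $y\in[0,1]$. Then
$y-\lambda\in U$, and
\[
  0=\chi(\{y-\lambda\})=\nu(\{y\})-\nu(\{y-2\lambda\})
   =b_d\lambda^{dp}\,\Pp(V_d=y).\qedhere
\]
\end{proof}

A \emph{dyadic system} is the family of cells defined by nested grids
$a_m+2^{-m}\Z$, $m\in\Z$. The definitions of $\xi_I$, $S_F$, and
$W_\alpha$, and the relations \eqref{eq:sums}--\eqref{eq:rec}, apply to
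any such system. The next lemma is stated in this generality because it
will be applied after taking limits.

\begin{lemma}[Rigidity]
\label{lem:rigid}
Let $F$ and $F'$ be two countable families of intervals in a bounded set,
each consisting of nonoverlapping intervals. Let $\beta$ be a cell.
Suppose that, for every sign array and every cell $\alpha\subseteq\beta$,
flipping $\theta_\alpha$ does not change $S_F-S_{F'}$. Then the following
assertions hold.
\begin{enumerate}[{\rm (a)}]
\item An interval that is not a cell and has an endpoint in $\beta^\circ$
belongs to $F$ if and only if it belongs to $F'$.
\item One of the following alternatives occurs.
\begin{enumerate}[{\rm (b1)}]
\item For each $l<|\beta|$, the two families contain the same subcells of
$\beta$ of length $l$, or one contains all of them and the other none.
\item $p=2$ and, after possibly exchanging $F$ and $F'$, there is $l$ such
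that $\beta$ is tiled by cells of $F$ of lengths $l$ and $2l$. Both
lengths occur, and the proper subcells of $\beta$ in $F'$ are exactly the
halves of the longer tiles.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the intervals common to $F$ and $F'$, and call the others
\emph{remaining}. We use two observations.

First, for $a\ne0$ the function $x\mapsto|x+a|^p-|x-a|^p$ is strictly
monotone. Compare the effect of flipping $\theta_\alpha$ in two sign
arrays $\theta,\theta'$ that agree at $\alpha\subseteq\beta$. We find that
\begin{equation}
  \begin{gathered}
  \text{there cannot be exactly one remaining interval $I$ with}\\
  \Delta_If_\alpha\ne0\quad\text{and}\quad\xi_I(\theta)\ne\xi_I(\theta').
  \end{gathered}
  \label{eq:star}
\end{equation}
Here $\Delta_If_\alpha\ne0$ if exactly one endpoint of $I$ lies in
$\alpha^\circ$, and $\Delta_If_\alpha=0$ if none does.

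Second, if two distinct points lie in the interior of a cell, then some
subcell has exactly one of them in its interior. To see this, keep passing
to a half as long as its interior contains both points.

\emph{Step 1.} Call an interval \emph{separated} if its endpoints lie in
the interiors of two nonoverlapping cells $\alpha$ and $\alpha'$. Suppose
that a remaining interval with an endpoint in $\beta^\circ$ is separated.
We may assume that $\alpha\subseteq\beta$. Each family has at most one
interval with endpoints in both $\alpha^\circ$ and $(\alpha')^\circ$. If
both families have a remaining one, these two intervals differ, and we
shrink $\alpha$ or $\alpha'$ so that exactly one is left. Taking for
$\theta'$ the array $\theta$ flipped at $\alpha'$ contradicts
\eqref{eq:star}.

An interval contained in no cell has in its interior a point common to all
the grids, and is therefore separated. Any other interval $I$ lies in a
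smallest cell $J(I)$ and has the midpoint of $J(I)$ in its interior. It is
separated by the halves of $J(I)$ unless it shares an endpoint with
$J(I)$. Consequently, each remaining interval $I$ with an endpoint in
$\beta^\circ$ shares an endpoint with $J(I)$.

\emph{Step 2.} Suppose that such an interval $I$ is not a cell. Its other
endpoint lies in the interior of a half of $J(I)$. This endpoint also lies
in $\beta^\circ$, because a cell with an endpoint in $\beta^\circ$ is
contained in $\beta$. Let $\alpha$ be the smaller of that half and
$\beta$.

Consider the remaining intervals $I'\not\subseteq\alpha$ with an endpoint
in $\alpha^\circ$. There are at most four, and $I$ is one of them. Their
cells $J(I')$ strictly contain $\alpha$. Let $J$ be the largest of these
cells, and assume by symmetry that $\alpha\subseteq J_+$. The intervals
with $J(I')\ne J$ lie in $J_+$. Those with $J(I')=J$ start at the left
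endpoint of $J$ and end in $\alpha^\circ$, and each family has at most one
of them. After shrinking $\alpha$ if necessary, exactly one remaining
interval $I_0$ with an endpoint in $\alpha^\circ$ is not contained in
$J_+$, and $I_0$ is the union of $J_-$ and a subinterval of $J_+$.

Choose two arrays that differ only at $J$ and its ancestors, and for which
$(W_J,\theta_J)$ equals $(1,1)$ and $(-1,-1)$, respectively. This is
possible because $R>1$. By \eqref{eq:rec}, both arrays give $W_{J_+}=0$,
whereas $W_{J_-}=\pm2\lambda$. By \eqref{eq:inside}, they give the same
increment over every subinterval of $J_+$ and different increments over
$I_0$. This contradicts \eqref{eq:star} and proves (a).

\emph{Step 3.} For a proper subcell $I$ of $\beta$, put
$c_I=\one_{\{I\in F\}}-\one_{\{I\in F'\}}$. Fix a cell
$\alpha\subseteq\beta$. By (a), the sum
$\sum_{I\subsetneq\alpha}c_I|\xi_I|^p$ does not depend on $\theta_\alpha$.
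Averaging it over the signs of the proper subcells of $\alpha$ gives
\[
  \frac{|\alpha|}2\sum_{d\ge0}\Bigl(
    a_d^-g_d\bigl(\lambda(W_\alpha+\theta_\alpha)\bigr)
   +a_d^+g_d\bigl(\lambda(W_\alpha-\theta_\alpha)\bigr)\Bigr),
  \qquad
  a_d^\pm:=2^{-d}\!\!\sum_{\substack{I\subseteq\alpha_\pm\\
        |I|=2^{-d}|\alpha_\pm|}}\!\!c_I.
\]
Since $\sum_d|a_d^\pm|\le2$ and $W_\alpha$ ranges over $[-R,R]$,
Lemma~\ref{lem:periodic} applies with $b_d=a_d^--a_d^+$.

If $p$ is not an even integer, then $a_d^-=a_d^+$ for all $d$ and
$\alpha$. For each $l$, all Haar coefficients of $\sum_{|I|=l}c_I\one_I$
on $\beta$ therefore vanish. Thus $c_I$ depends only on $|I|$, which is
(b1).

If $p$ is even, then $\mu:=\sum_Ic_I|I|^{p-1}\one_I$ has the same integral
over $\alpha_-$ and $\alpha_+$ for every $\alpha\subseteq\beta$. Hence
$\mu$ equals a constant $c$ almost everywhere on $\beta$, and we may assume
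that $c\ge0$. Let $l(x)$ and $l'(x)$ be the lengths of the remaining
proper subcells of $\beta$ in $F$ and in $F'$ that contain $x$, with the
value $0$ if there is none. Then
\[
  l(x)^{p-1}-l'(x)^{p-1}=c\qquad\text{for almost every }x\in\beta.
\]
If $c=0$, then every $c_I$ vanishes and (b1) holds. If $c>0$, then
$l'\le l/2$ and $1-2^{1-p}\le c/l^{p-1}\le1$. As $l$ is a power of two,
this determines $(l,l')$, unless $p=2$ and $c$ is a power of two. In that
case $(l,l')$ is $(c,0)$ or $(2c,c)$. If $(l,l')$ is almost everywhere
constant we obtain (b1), and otherwise (b2).
\end{proof}

\subsection{Local recovery of a partition}

We return to the standard cells and derive a quantitative form of
Lemma~\ref{lem:rigid}. For a finite nonempty set $A$ of cells, write
\[
  \theta_A:=\prod_{\alpha\in A}\theta_\alpha,\qquad
  \widehat F(A):=\E[\theta_AS_F].
\]
By \eqref{eq:flip},
\begin{equation}
  |\widehat F(A)|\le C\sum_{I\in F}|I|^{1-H}|\Delta_If_\alpha|
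  \qquad\text{for every }\alpha\in A.
  \label{eq:walsh}
\end{equation}
For a cell $\beta$ and an integer $r\ge1$, consider the cells with length
in $[2^{-r}|\beta|,2^r|\beta|]$ and distance at most $2^r|\beta|$ from
$\beta$. Let $\mathcal A_r(\beta)$ consist of those sets of such cells that
contain at least one subcell of $\beta$.

Fix integers $K\ge3$ and $D\ge2$, numbers $M\ge1$ and $\zeta>0$, and an
\emph{offset} $a\in[1/4,3/4]$. An interval $I$ has \emph{scale} $k$ if
\[
  (1+a)2^{-k-1}\le|I|<(1+a)2^{-k}.
\]
Its \emph{rounding} $I^*$ is then obtained by applying the nondecreasing
map $x\mapsto2^{-k-K}\lfloor2^{k+K}x+a\rfloor$ to both endpoints. We have
\begin{equation}
  \tfrac58\,2^{-k}\le|I|\le\tfrac74\,2^{-k},\qquad
  |I\mathbin\triangle I^*|\le2^{2-K}|I|,\qquad |I^*|\le2^{1-k}.
  \label{eq:round}
\end{equation}
A cell of length $2^{-k}$ has scale $k$ and equals its rounding. We call
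$I$ \emph{stable} if its scale and its rounding are unchanged whenever its
endpoints are moved by at most $\zeta|I|$.

A \emph{$k$-window} is a cell $\beta\subseteq[0,1]$ of length $2^{D-k}$.
For such a window and a partition $\rho$, we make the following
definitions.
\begin{itemize}
\item $\rho_\beta$ is the set of intervals of $\rho$ with an endpoint in
$\beta^\circ$.
\item $n_\beta(\rho)$ is the number of intervals in $\rho_\beta$ with
length in $[2^{-k-2},2^{-k+2}]$. We call $\rho$ \emph{dense} at $\beta$ if
$n_\beta(\rho)\ge2^{D-1}$.
\item $\rho$ is \emph{admissible} at $\beta$ if all intervals in
$\rho_\beta$ have length at most $M|\beta|$, and those with length in
$[2^{-k-1},2^{-k+1}]$ are stable.
\item The \emph{pattern} of $\rho$ at $\beta$ is the set of roundings
$I^*$, where $I\in\rho$ has scale $k$ and the left endpoint of $I^*$ lies
in $[\min\beta,\max\beta)$. All these intervals $I$ belong to
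$\rho_\beta$.
\item The \emph{reduced pattern} $P_\beta(\rho)$ is empty if the pattern
is the block of depth $D$ in $\beta$, and equals the pattern otherwise.
\end{itemize}

\begin{lemma}[Local recovery]
\label{lem:local}
There are $r\ge1$ and $\eta>0$, depending only on $H,K,D,M,\zeta,a$, with
the following property. Let $\rho$ and $\sigma$ be partitions that are
admissible at a window $\beta$ and satisfy
\[
  |\widehat\rho(A)-\widehat\sigma(A)|\le2\eta|\beta|
  \qquad\text{for all }A\in\mathcal A_r(\beta).
\]
If $P_\beta(\rho)\ne P_\beta(\sigma)$, then
\begin{enumerate}[{\rm (i)}]
\item $n_\beta(\rho)\ge1$ and $n_\beta(\sigma)\ge1$;
\item $\rho$ or $\sigma$ is dense at $\beta$;
\item one of the two reduced patterns is empty, or they are complementary
subsets of the block of depth $D$ in $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(\beta_n,\rho_n,\sigma_n)$ with $r=n$
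and $\eta=1/n$. Map $\beta_n$ onto $\beta=[0,1]$ by an increasing affine
map. The window then has $k=D$, rounding commutes with the map, and the
Walsh coefficients are divided by $|\beta_n|$. The cells become a dyadic
system in which each grid has only finitely many possible positions. Along
a subsequence, each grid is eventually constant. This defines a limiting
dyadic system.

Keep only the intervals with an endpoint in $\beta^\circ$. This affects
neither the patterns nor, by \eqref{eq:walsh}, the coefficients in
question. By admissibility, these intervals lie in $[-M,M+1]$, so the
$i$th longest has length at most $(2M+1)/i$. Along a further subsequence,
for each $i$, the $i$th longest interval of $\rho_n$ converges to an
interval or its length tends to zero; we give it length zero if it does not
exist. Let $F$ be the family of limit intervals, and define $F'$ from
$\sigma_n$ in the same way.

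Let $A$ be a finite set of cells of the limiting system that contains a
subcell of $\beta$. By \eqref{eq:walsh} and \eqref{eq:tv}, the intervals
after the $i$th contribute $O(i^{H-1})$ to the coefficient at $A$,
uniformly in $n$. The contribution of each earlier interval converges,
since $\xi_I$ is uniformly H\"older continuous in the endpoints and the
very long cells contribute uniformly little. Hence
$\widehat\rho_n(A)\to\widehat F(A)$ and
$\widehat\sigma_n(A)\to\widehat{F'}(A)$, and so
$\widehat F(A)=\widehat{F'}(A)$. For $\alpha\subseteq\beta$, the change of
$S_F-S_{F'}$ under a flip of $\theta_\alpha$ is thus a continuous function
with vanishing Walsh coefficients. It is identically zero, and
Lemma~\ref{lem:rigid} applies.

By stability and \eqref{eq:round}, the patterns of $\rho_n$ and $\sigma_n$
equal those of $F$ and $F'$ for large $n$. By Lemma~\ref{lem:rigid}(a),
the intervals that are not cells contribute equally to the two patterns.
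In case (b1), the patterns are therefore equal, or one is the full block
and the other is empty. In both situations the reduced patterns agree,
contrary to assumption.

So (b2) holds, and the patterns consist only of cells. Since they differ,
$2^{-k}$ equals $2l$ or $l$. In the first case the pattern of $F'$ is
empty, and in the second the two patterns are nonempty and complementary.
Moreover, $F$ has at least $2^{D-1}$ subcells of $\beta$ with length in
$[2^{-k-1},2^{-k+1}]$, and $F'$ has at least one. Thus (i)--(iii) hold for
large $n$, a contradiction.
\end{proof}

\subsection{Necessity}

We first pass from the centered sums to a Bernoulli process, using Riesz
products.

\begin{lemma}[Linearization]
\label{lem:linear}
Let $\mathcal T$ be a countable set of partitions, and put
$\delta=\E\sup_{\rho\in\mathcal T}|Z_\rho|$. If $A_1,A_2,\ldots$ are
pairwise disjoint finite nonempty sets of cells, then
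$\sum_i|\widehat\rho(A_i)|\le C$ for all $\rho\in\mathcal T$, and
\[
  \E\sup_{\rho\in\mathcal T}\Bigl|\sum_iY_i\,\widehat\rho(A_i)\Bigr|
  \le C\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Choose $\alpha_i\in A_i$. The first assertion follows from
\eqref{eq:walsh} and \eqref{eq:sums}. By Fatou's lemma, it suffices to
prove the second for finitely many sets $A_1,\dots,A_n$. For
$x\in[-1,1]^n$, define
\[
  \psi_\rho(x):=\E\Bigl[Z_\rho\prod_i(1+x_i\theta_{A_i})\Bigr].
\]
Then $\psi_\rho(0)=0$, $\partial_i\psi_\rho(0)=\widehat\rho(A_i)$, and
$\partial_i^2\psi_\rho=0$. The product, and each of its subproducts, is a
probability density. For $i\ne j$, we apply \eqref{eq:flip} to each
interval at $\alpha_i$ or at $\alpha_j$, whichever gives the better bound.
This yields
\[
  \sum_{i\ne j}|\partial_i\partial_j\psi_\rho(x)|
  \le C\sum_{I\in\rho}|I|^{1-H}\sum_{i,j}
     |\Delta_If_{\alpha_i}|^{1/2}|\Delta_If_{\alpha_j}|^{1/2}\le C,
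\]
by \eqref{eq:sums}. For $0<q\le1$ and $Y=(Y_1,\dots,Y_n)$, Taylor's
formula now gives
\[
  \Bigl|\psi_\rho(qY)-q\sum_iY_i\,\widehat\rho(A_i)\Bigr|\le Cq^2.
\]
The average of $\prod_i(1+qY_i\theta_{A_i})$ over $Y$ is $1$, so
$\E\sup_\rho|\psi_\rho(qY)|\le\delta$. The expectation in the lemma is
therefore at most $\delta/q+Cq$. Since $\delta\le C$, optimizing over $q$
completes the proof.
\end{proof}

The following statement combines the theorem of Bednorz and
Lata{\l}a~\cite[Theorem~1.1]{BL} with Talagrand's majorizing measure
theorem~\cite{Tal}, in the form recalled in the introduction of \cite{BL}.

\begin{theorem}[Bednorz--Lata{\l}a, Talagrand]
\label{thm:BL}
There is a universal constant $\Gamma$ with the following property. Let
$T\subset\ell^2$ be countable, with
$b:=\E\sup_{x\in T}\sum_iY_ix_i<\infty$. Then there are sets
$U_j\subset\ell^2$, $j\ge0$, with $\#U_j\le2^{2^j}$, such that every
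$x\in T$ can be written as $x=x'+x''$ with
\[
  \|x'\|_1\le\Gamma b,\qquad
  \sum_{j\ge0}2^{j/2}\min_{u\in U_j}\|x''-u\|_2\le\Gamma b.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By \eqref{eq:flip} and \eqref{eq:tv}, changing finitely many signs alters
$S_{\pi_n}$ by $o(1)$. By Kolmogorov's zero--one law,
$\limsup_n|Z_{\pi_n}|$ is almost surely constant. Likewise, if $S_{\pi_n}$
converges with positive probability, then it converges almost surely to a
constant, and bounded convergence gives $Z_{\pi_n}\to0$. It therefore
suffices to assume that $Z_{\pi_n}\to0$ almost surely and to prove that
$\pi$ is tame. By bounded convergence, this assumption implies
\begin{equation}
  \E\sup_{n\ge n_0}|Z_{\pi_n}|\longrightarrow0\qquad(n_0\to\infty).
  \label{eq:tail}
\end{equation}

Fix $\eps\in(0,1)$. We verify Definition~\ref{def:tame} with distance
$70\eps$ in place of $\eps$. This is enough, since $\eps$ may then be
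replaced by $\eps/70$.

\medskip
\emph{Step 1: choice of the parameters.} Put $\tau=\eps^2/10$. Choose
integers $K\ge3$ and $D\ge1/\eps$, and then integers $M$ and $L$, such
that
\begin{equation}
  2^{2-K}\le\eps,\qquad (18+17D)2^{-D}\le\tau,\qquad
  \frac4M+\frac{60\cdot2^D}L\le\eps\tau.
  \label{eq:parameters}
\end{equation}
Fix $L$ distinct offsets in $[1/4,3/4]$. If $\zeta$ is small enough, then
every interval is unstable for at most five of them. Indeed, its scale is
unstable for at most one offset. Its scale takes at most two values as the
offset varies, and for each of these values the rounding of each endpoint
is unstable for at most one offset.

Thus we can assign to every partition $\rho$ an offset for which its
unstable intervals have total length at most $5/L$. With this offset, the
windows at which $\rho$ is not admissible satisfy
\begin{equation}
  \sum_{\beta\text{ not admissible}}|\beta|\le\eps\tau.
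  \label{eq:inadmissible}
\end{equation}
To see this, note that an interval $I$ belongs to $\rho_\beta$ for at most
two windows of each length. Those shorter than $|I|/M$ have total length
at most $4|I|/M$. If $I$ is unstable, it affects in addition at most six
windows, each of length at most $2^{D+1}|I|$. Now use
\eqref{eq:parameters}.

Choose $r$ and $\eta$ so that Lemma~\ref{lem:local} holds for all $L$
offsets. Associate with $\rho$ the vector
\[
  x^\rho:=\bigl(\widehat\rho(A)\bigr)_{(\beta,A)},
  \qquad\beta\text{ a window},\quad A\in\mathcal A_r(\beta).
\]
Each set $A$ meets the sets of only boundedly many other indices, with a
bound depending on $r$. The indices can therefore be divided into finitely
many classes, within each of which the sets $A$ are pairwise disjoint. By
Lemma~\ref{lem:linear} and \eqref{eq:tail}, we can choose $n_0$ so that
Theorem~\ref{thm:BL} applies to $T=\{x^\rho:\rho\in\mathcal T\}$, where
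$\mathcal T=\{\pi_n:n\ge n_0\}$, with
\begin{equation}
  \Gamma b\le\eps\tau\eta.
  \label{eq:b}
\end{equation}
Let $(U_j)$ be the resulting sets. Fix $k_0\ge D$ with
$\tau2^{k_0/2}\ge1$. Increasing $n_0$ beforehand, we may assume that all
intervals of the partitions in $\mathcal T$ have scale at least $k_0$.

\medskip
\emph{Step 2: approximation scale by scale.} Fix $\rho\in\mathcal T$, with
its offset, and write $x^\rho=x'+x''$ as in Theorem~\ref{thm:BL}. Let
$u_j\in U_j$ be closest to $x''$, and put $d_j=\|x''-u_j\|_2$. For
$k\ge1$, let $m_k$ be the total length of the intervals of $\rho$ with
length in $[2^{-k-2},2^{-k+2}]$. Set $m_0=1$ and
\[
  \overline m_k:=\max_{0\le i\le k}2^{(i-k)/2}m_i,\qquad
  v_k:=2^k\overline m_k.
\]
Since $\sum_km_k\le6$, we have
\begin{equation}
  \sum_k\overline m_k\le21,\qquad v_{k+1}\ge\sqrt2\,v_k,\qquad
  v_k\ge2^{k/2}.
  \label{eq:v}
\end{equation}
For $k\ge k_0$, define $j_k\ge0$ by $2^{j_k}\le\tau v_k<2^{j_k+1}$. By
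\eqref{eq:v}, the map $k\mapsto j_k$ takes each value at most twice.

Call a $k$-window $\beta$ \emph{successful} for $\rho$ if $\rho$ is
admissible at $\beta$ and
\[
  |\widehat\rho(A)-u_{j_k}(\beta,A)|\le\eta|\beta|
  \qquad\text{for all }A\in\mathcal A_r(\beta).
\]
The number $e_k$ of unsuccessful $k$-windows is at most
$e_k^{(1)}+e_k^{(2)}+e_k^{(3)}$. Here $e_k^{(1)}$ counts the $k$-windows
at which $\rho$ is not admissible. The numbers $e_k^{(2)}$ and $e_k^{(3)}$
count those at which some coordinate of $x'$, respectively of
$x''-u_{j_k}$, exceeds $\eta|\beta|/2$ in absolute value. By
\eqref{eq:inadmissible} and \eqref{eq:b},
\[
  \sum_k2^{D-k}\bigl(e_k^{(1)}+e_k^{(2)}\bigr)\le3\eps\tau,\qquad
  e_k^{(3)}\le4\eta^{-2}4^{k-D}d_{j_k}^2.
\]

Call $k\ge k_0$ \emph{good} if $2^De_k\le\tau v_k$, and \emph{bad}
otherwise. For bad $k$ we have $2^De_k^{(i)}>\tau v_k/3$ for some $i$. If
$i\in\{1,2\}$, then $\overline m_k\le3\tau^{-1}2^{D-k}e_k^{(i)}$. If
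$i=3$, then $\overline m_k\le12\tau^{-1}\eta^{-2}2^kd_{j_k}^2$.
Multiplying the last inequality by $\overline m_k$ and using
$v_k<2^{j_k+1}/\tau$, we obtain
$\overline m_k\le5(\tau\eta)^{-1}2^{j_k/2}d_{j_k}$. Consequently,
\begin{equation}
  \sum_{k\text{ bad}}\overline m_k
  \le9\eps+\frac{10}{\tau\eta}\sum_j2^{j/2}d_j\le19\eps.
  \label{eq:bad}
\end{equation}

For good $k$, let $G_k(\rho)$ be the union of the reduced patterns
$P_\beta(\rho)$ over the successful $k$-windows. This is a packet, because
rounding at a fixed scale is monotone and fixes $0$ and $1$. We
\emph{retain} it if $\ell(G_k(\rho))\ge\eps\overline m_k$. In that case,
\eqref{eq:round} gives
\begin{equation}
  \eps N(G_k(\rho))\ge\frac{\eps^2v_k}2\ge5\cdot2^{j_k}.
  \label{eq:N}
\end{equation}
Let $\mathcal G$ be the set of all retained packets, as $\rho$ ranges over
$\mathcal T$.

Rounding all intervals of $\rho$ costs at most $\eps$ and produces the
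concatenation of all its patterns. Keep the retained packets and the
patterns that are blocks of depth $D$, and delete everything else. The
deleted length at bad scales is at most $38\eps$, by \eqref{eq:bad}. A
pattern at $\beta$ has length at most $2|\beta|$, so the unsuccessful
windows at good scales account for at most
$2\tau\sum_k\overline m_k\le5\eps$. The packets that are not retained
account for at most $21\eps$. Hence $\rho$ lies within distance $70\eps$
of a concatenation of the required form.

\medskip
\emph{Step 3: counting the packets.} Fix an offset $a$, integers $k\ge k_0$
and $j\ge0$, and $u\in U_j$. Put $V=2^{j+1}/\tau$. Let $\mathcal T'$ be the
set of $\rho\in\mathcal T$ with offset $a$ for which $k$ is good, $j_k=j$,
and $u_j=u$. For such $\rho$ we have $v_k<V$, and so
\begin{equation}
  e_k\le2^{-D}V,\qquad
  \sum_{\beta\ k\text{-window}}n_\beta(\rho)\le2\cdot2^{k+2}m_k\le8V.
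  \label{eq:counts}
\end{equation}

For a $k$-window $\beta$, let $\mathcal C_\beta$ be the set of
$\rho\in\mathcal T'$ for which $\beta$ is successful.
Lemma~\ref{lem:local} applies to any two members of $\mathcal C_\beta$. By
(iii), their reduced patterns, together with the empty set, take at most
three values. By (ii), all members that are not dense at $\beta$ have the
same reduced pattern. We call it the \emph{default} at $\beta$, and take
the default to be empty if there is no such member.

Call $\beta$ \emph{live} if some member of $\mathcal C_\beta$ has a
nonempty reduced pattern at $\beta$. Only live windows contribute to the
packets $G_k(\rho)$, $\rho\in\mathcal T'$. If $\beta$ is live and
$\rho\in\mathcal C_\beta$, then $n_\beta(\rho)\ge1$. This is clear if
$P_\beta(\rho)\ne\varnothing$, and follows from (i) otherwise. Applying
\eqref{eq:counts} to any one $\rho\in\mathcal T'$, we see that at most
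$9V$ windows are live.

The contribution of a live window to $G_k(\rho)$ differs from the default
only if the window is unsuccessful for $\rho$ or $\rho$ is dense there. By
\eqref{eq:counts}, this happens at no more than $17yV$ windows, where
$y=2^{-D}$. At each of them there are at most two possibilities. By
\eqref{eq:parameters}, the number of distinct packets $G_k(\rho)$,
$\rho\in\mathcal T'$, is therefore at most
\[
  \sum_{i\le17yV}\binom{\lfloor9V\rfloor}i2^i
  \le y^{-17yV}(1+2y)^{9V}
  \le e^{(17D+18)yV}\le e^{\tau V}=e^{2\cdot2^j}.
\]

There are $L$ choices of $a$ and at most $e^{2^j}$ choices of $u$. By
\eqref{eq:v}, only $k\le2\log_2V$ can occur. Together with \eqref{eq:N},
this gives
\[
  \sum_{G\in\mathcal G}e^{-\eps N(G)}
  \le L\sum_{j\ge0}2\log_2\bigl(2^{j+1}/\tau\bigr)\,
     e^{3\cdot2^j}e^{-5\cdot2^j}<\infty.
\]
Thus $\pi$ is tame.
\end{proof}

\subsection{Refinement, mesh, and Brownian motion}

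\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) Given $\eps>0$, choose $K\ge3$ with $2^{2-K}\le\eps/2$, and put
$w_k=k+\log M_{k,K}$. Let $\mathcal G$ consist of the packets
$\pi_n^{k,K}$ of total length at least $2^{-k}w_k/\eps$. Such a packet
satisfies $\eps N\ge w_k$, so the sum in \eqref{eq:kraft} is at most
$\sum_ke^{-k}$. Shrinking the intervals of $\pi_n$ costs at most $\eps/2$.
The packets $\pi_n^{k,K}$ outside $\mathcal G$ have total length at most
\[
  \eps^{-1}\sum_{k:\,2^{-k-1}<\mesh(\pi_n)}2^{-k}w_k,
\]
which tends to zero.

(b) Fix $k$ and $K$. For $i\in\{k,k+1\}$, take the intervals of $\pi_n$
longer than $2^{-i}$, shrink them to the grid $2^{-k-K}\Z$, and let
$O_n^i$ be the union of their interiors. This set is a union of grid points
and open grid intervals, and it decreases with $n$. It therefore changes
fewer than $2^{k+K+1}$ times. The pair $(O_n^k,O_n^{k+1})$ determines
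$\pi_n^{k,K}$. Hence $M_{k,K}\le2^{k+K+2}$, and (a) applies.

(c) Take $\mathcal G=\{\pi_n:n\ge1\}$, and note that
$N(\pi_n)=1/\mesh(\pi_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mesh}]
The positive assertions follow from Proposition~\ref{prop:examples}(b),(c)
and Theorem~\ref{thm:main}(a). Das and Schied~\cite[Theorem~2.5(b)]{DS}
construct a sequence with mesh $O(1/\log n)$ along which $[X]_{(\pi_n)}$
diverges for every sign array. By Corollary~\ref{cor:qv}, this sequence is
not tame. Theorem~\ref{thm:main}(b) then applies to it for every $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BM}]
Let $H=1/2$. The bridge $B_t^\circ=B_t-tB_1$ has the same limiting
quadratic sums as $B$. It can be written as
$\sum_{\alpha\subseteq[0,1]}\gamma_\alpha f_\alpha$ with independent
standard normal coefficients. We construct $X$ from the signs
$\theta_\alpha=\operatorname{sign}\gamma_\alpha$ and put
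$c=(\E|\gamma_\alpha|)^2$. Since $\E[\gamma_\alpha^2\mid\theta]=1$ and
$\E[\gamma_\alpha\gamma_{\alpha'}\mid\theta]=c\,\theta_\alpha\theta_{\alpha'}$
for $\alpha\ne\alpha'$,
\[
  \E\bigl[[B^\circ]_{(\rho)}\bigm|\theta\bigr]-\E[B^\circ]_{(\rho)}
  =c\bigl([X]_{(\rho)}-\E[X]_{(\rho)}\bigr).
\]
Suppose that $[B]_{(\pi_n)}\to1$ almost surely. Then
$\sup_n[B^\circ]_{(\pi_n)}^{1/2}$ is an almost surely finite seminorm of a
Gaussian process, and is square integrable by Fernique's
theorem~\cite{Fernique}. Conditional dominated convergence gives
$[X]_{(\pi_n)}\to1$ almost surely. By Corollary~\ref{cor:qv}, $\pi$ is
tame.

For the second assertion, fix $d\ge1$. Call a cell $J\subseteq[0,1]$
\emph{large} if the quadratic sum of $B$ over the block of depth $d$ in
$J$ exceeds $2|J|$. This event has a positive probability that does not
depend on $J$. Hence a fixed $x\in(0,1)$ lies in infinitely many large
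cells with positive probability. By Blumenthal's zero--one law, applied to
the increments on the two sides of $x$, this probability is one. By
Fubini's theorem, there is an integer $L_d$ such that, with probability at
least $1-2^{-d}$, the large cells of length at least $2^{-L_d}$ cover a set
of measure at least $3/4$.

Let $\mathcal P_d$ be the finite set of partitions obtained by tiling
$[0,1]$ with cells of length at least $2^{-L_d}$ and cutting each tile into
$2^d$ equal parts. On the preceding event, a tiling that includes the
maximal large cells of length at least $2^{-L_d}$ gives a quadratic sum of
at least $3/2$. List the members of $\mathcal P_1,\mathcal P_2,\ldots$ in
turn. The resulting sequence has vanishing mesh and is tame, with
$\mathcal G=\varnothing$. The Borel--Cantelli lemma gives
$\limsup_n[B]_{(\pi_n)}\ge3/2$ almost surely.
\end{proof}

\end{document}
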